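\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\EE}{\mathbb E}
\newcommand{\ta}{\widetilde\alpha}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Stability thresholds of divisors of type $(1,\dots,1)$]{Stability thresholds of Fano threefolds of rank $4$ and degree $24$ and of their higher-dimensional analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every smooth Fano threefold of rank $4$ and degree $24$ has stability threshold $8/7$. For smooth divisors of type $(1,\dots,1)$ in $(\PP^1)^n$, we find the largest value of the threshold for all $n\geq4$ and the smallest value for all $n\geq83$.
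\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\CC$. A Fano variety $X$ is K-stable if and only if its stability threshold $\delta(X)$ exceeds $1$, see \cite{FO18,BJ20,LXZ22}. The smooth Fano threefolds of Picard rank $4$ and degree $24$ are the smooth divisors of type $(1,1,1,1)$ in $(\PP^1)^4$. K-stability of a general one was established in \cite{ChAll}. Belousov and Loginov \cite{BL23} extended this to all of them by the method of \cite{AZ22}. At the worst points their estimate is $\delta_P(X)\geq1$, and equality is excluded by a separate argument. Later, Cheltsov, Fedorchuk, Fujita and Kaloghiros \cite{CFFK} described the K-polystable limits of these threefolds. To our knowledge, the threshold itself has not been computed for any smooth member. Our first result does this for all of them.

\begin{theorem}\label{main}
Every smooth Fano threefold $X$ of Picard rank $4$ and degree $24$ has $\delta(X)=8/7$.
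\end{theorem}

The method works in every dimension. Put
\[
\mu_n=\min_{D\in\mathbb Z_{>0}}\Big(\frac nD+\frac{D-3}2\Big),\qquad
\delta_n=\frac{2n}{n+1+(n-1)/\mu_n}=2-\sqrt{\frac2n}+O\Big(\frac1n\Big).
\]

\begin{theorem}\label{general}
Let $X\subset(\PP^1)^n$, $n\geq4$, be a smooth divisor of type $(1,\dots,1)$. Let $E_1,\dots,E_n$ be the exceptional divisors of its birational projections to $(\PP^1)^{n-1}$.
\begin{enumerate}[label=(\alph*)]
\item If $\lambda$ is the log canonical threshold of $E_1+\dots+E_n$ on $X$, then
\[
\frac{2n}{n+2+1/\lambda}\leq\delta(X)\leq\frac{2n}{n+3}.
\]
For a general $X$ one has $\lambda=1$ and $\delta(X)=\frac{2n}{n+3}$.
\item If $n\geq5$, then $\delta(X)\geq\frac{6n}{5n+4}>1$. For each such $n$, some smooth $X$ has $\delta(X)\leq\delta_n<\frac{2n}{n+3}$.
\item If $n\geq83$, then $\delta(X)\geq\delta_n$. Thus $\delta_n$ is the exact minimum of the threshold over all smooth $X$.
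\end{enumerate}
\end{theorem}

We leave open whether (c) also holds for $5\leq n\leq82$.

The main tool is Proposition \ref{wronskian}. It bounds the expected vanishing order of any divisorial valuation by the log discrepancies of its restrictions to the coordinate projections. Its proof is modelled on the classical Wronskian argument for Weierstrass points. The polynomials $Q_k$ used there correspond to the vertices of the generic infinitesimal Newton--Okounkov body of $(\PP^1)^n$, computed by Fulger and Lozovanu \cite{FL25}. The passage to a Stanley--Reisner ring follows an idea of Garsia and Stanton \cite{GS84}.

\section{Preliminary results}

From now on, $X$ is as in Theorem \ref{general}. We write $[n]=\{1,\dots,n\}$, $G_j=[n]\setminus j$ and $G_{ij}=G_i\cap G_j$. Given a point $P\in X$, choose affine coordinates $z_j$ on the factors that vanish at $P$. Let $R_m$ be the space of polynomials of degree at most $m$ in each variable, and let $f\in R_1$ be the equation of $X$. Then
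\[
H^0(X,-mK_X)=R_m/fR_{m-1},
\]
and this space has dimension $N_m=(m+1)^n-m^n$. Put $f_j=\partial f/\partial z_j$, $z^I=\prod_{i\in I}z_i$ and $dz_I=\bigwedge_{i\in I}dz_i$. In the affine chart, the canonical bundle of $X$ has a generator $\eta$ such that
\begin{equation}\label{eta}
dz_{G_j}=\pm f_j\eta,
\end{equation}
and $E_j$ is given by $f_j=0$. Let $V_I\simeq(\PP^1)^{|I|}$ be the subvariety of $(\PP^1)^n$ given by $z_j=0$ for all $j\notin I$. The \emph{$I$-coefficients} of $f$ are the polynomials $g_T\in\CC[z_j:j\notin I]$ in the expansion $f=\sum_{T\subset I}g_Tz^T$. Thus $V_I\subset X$ if and only if they all vanish at $P$.

\begin{proposition}\label{rank}
If $V_I\subset X$, then the linear parts of the $I$-coefficients span a space of dimension at least $|I|+1$. In particular, $f_j|_{V_I}\neq0$ for at least $|I|+1$ indices $j\notin I$.
\end{proposition}
\begin{proof}
For $j\notin I$, the polynomial $f_j|_{V_I}=\sum_T\frac{\partial g_T}{\partial z_j}(0)z^T$ is a section of the ample bundle $\mathcal O(1,\dots,1)$ on $V_I$. Since $X$ is smooth, these sections have no common zero. Hence their coefficient matrix has rank at least $\dim V_I+1$.
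\end{proof}

\begin{proposition}\label{snc}
The intersection $E_2\cap\dots\cap E_n$ is non-empty. If $X$ is general, or if $n=4$, then $E_1+\dots+E_n$ is reduced with simple normal crossings.
\end{proposition}
\begin{proof}
The singular divisors of type $(1,\dots,1)$ in $(\PP^1)^{n-1}$ form a hypersurface in their linear system. Indeed, the incidence variety is irreducible of the right dimension, and the divisor $\sum_{2\leq i<j}z_iz_j=0$ has an isolated singular point. The fibers of the first projection $X\to\PP^1$ form a pencil, so one of them is singular. Its singular points lie on $E_2\cap\dots\cap E_n$.

For $J\subset[n]$, the pairs $(P,f)$ with $f(P)=0$ and $f_j(P)=0$ for $j\in J$ form a subbundle of corank $|J|+1$ in $(\PP^1)^n\times R_1$. By generic smoothness, for a general $X$ the scheme $\bigcap_{j\in J}E_j$ is empty or smooth of codimension $|J|$.

Let $n=4$, $P\in X$ and $J=\{j:P\in E_j\}$. Then $|J|\leq3$ by smoothness. We need $df$ and the $df_j$, $j\in J$, to be independent at $P$. For $|J|=1$ this is Proposition \ref{rank}. The same proposition gives $V_{\{i,j\}}\not\subset X$, so $f$ contains $z_iz_j$ for all distinct $i,j\in J$. A symmetric matrix of size $2$ or $3$ with zero diagonal and no other zero entries is invertible. Hence for $|J|\geq2$ the $df_j$ are independent on $T_PV_J$, on which the non-zero form $df$ vanishes.
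\end{proof}

\section{Stability thresholds and projections}

\subsection{Thresholds}
For a prime divisor $F$ over $X$, let $A(F)$ be its log discrepancy. Recall from \cite{FO18,BJ20} that
\[
\delta(X)=\inf_F\frac{A(F)}{S(F)},\qquad
S(F)=\lim_{m\to\infty}\frac1{mN_m}\max\sum_{a=1}^{N_m}\ord_F(s_a),
\]
where the maximum is over all bases $(s_a)$ of $H^0(X,-mK_X)$.

We fix $F$ and put $v=\ord_F$, $A=A(F)$ and $\KK=\CC(X)$. We take $P$ in the center of $F$, and number the factors so that $f_1(P)\neq0$.

\subsection{Discrepancies of projections}
Choose a uniformizer $t_n$ of $v$ and units $t_2,\dots,t_{n-1}$ whose residues form a transcendence basis of $\CC(F)$. The forms $u_i=dt_i/t_i$ are a basis of $\Omega_{\KK/\CC}$. For a rational differential form $\psi$, let $v(\psi)$ be the least value of its coefficients in the corresponding exterior basis. Then
\[
v(dg)\geq v(g),\qquad v(\psi\wedge\psi')\geq v(\psi)+v(\psi'),\qquad v(\eta)=A.
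\]
For $I\subsetneq[n]$ put $\alpha(I)=v(dz_I)$. By \eqref{eta},
\[
\alpha(\varnothing)=0,\qquad\alpha(G_j)=A+v(E_j),\qquad\alpha(G_1)=A.
\]

The number $\alpha(I)$ is the log discrepancy over $\mathbb A^I$ of the restriction of $v$ to $\CC(z_i:i\in I)$. Indeed, this restriction is trivial or a multiple of the order along a divisor, by Abhyankar's inequality and \cite[Lemma 2.45]{KM98}. Choose functions $t_i'$ for it as above, with no uniformizer in the trivial case. Then $\bigwedge dt_i'/t_i'$ has value $0$, because the units remain algebraically independent in $\CC(F)$, and the logarithmic differential of the uniformizer has non-zero residue along $F$.

A set function is \emph{supermodular} if its increment on adding a given element is non-decreasing in the set. It is \emph{submodular} if its negative is supermodular.

\begin{proposition}\label{alpha}
The function $\alpha$ has the following properties.
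\begin{enumerate}[label=(\alph*)]
\item It is non-decreasing and supermodular on the subsets of each $G_j$.
\item For $I\neq\varnothing$, all $I$-coefficients have value at least $\alpha([n]\setminus I)-A$. In particular, $\alpha([n]\setminus I)\leq A$ if $V_I\not\subset X$.
\item Let $j\neq1$ and $1\leq r\leq n-2$. There is a set $T\subset G_{1j}$ of size $n-2-r$ such that, for all subsets $I_k\subset G_{1j}$ with $|I_k|=k$,
\[
\alpha(G_{1j})\geq\alpha(T)+\sum_{k=0}^{r-1}\big(\alpha(G_j\setminus I_k)-A\big).
\]
\item Let $j\neq1$ and $I\subset G_{1j}$. If $V_I\subset X$ and $f_j|_{V_I}\neq0$, then
\[
v(E_j)\leq\alpha(G_{1j})-\alpha(G_{1j}\setminus I).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The increment $\alpha(I\cup i)-\alpha(I)$ is the maximum of $v(dz_i-\psi)$ over $\psi$ in the $\KK$-span of the $dz_l$, $l\in I$. It is non-negative and non-decreasing in $I$.

(b) For $I=\{j\}$, the coefficients are equal on $X$ to $f_j$ and $-z_jf_j$, and the claim holds. Suppose that it holds for $I$. Put $G=[n]\setminus I$, take $i\in G$, and write an $I$-coefficient as $g=g'+z_ig''$ with $g',g''$ free of $z_i$. From $dg\wedge dz_{G\setminus i}=\pm g''dz_G$ we get
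\[
v(g'')\geq v(g)+\alpha(G\setminus i)-\alpha(G)\geq\alpha(G\setminus i)-A.
\]
The same bound follows for $g'=g-z_ig''$, which proves the claim for $I\cup i$.

(c) Choose each $I_k$ so that $h_k=\alpha(G_j\setminus I_k)-A$ is maximal. We claim that there are $k+1$ polynomials on $\mathbb A^{G_{1j}}$ that vanish at $0$, have independent linear parts, and have value at least $h_k$. If $h_k\leq0$, take coordinates. Otherwise, by (b), the $(I_k\cup j)$-coefficients $g_J=g_J'+z_1g_J''$ have value at least $h_k$ and vanish at $P$. By Proposition \ref{rank}, their linear parts span a space of dimension at least $k+2$. Since $g''_\varnothing(0)=f_1(P)\neq0$, the required polynomials can be found among the $g_\varnothing''g_J-g_J''g_\varnothing$, which are free of $z_1$.

Now choose successively $y_0,\dots,y_{r-1}$ with independent linear parts and $v(y_k)\geq h_k$. Complete them to local coordinates on $\mathbb A^{G_{1j}}$ by some $z_i$, $i\in T$. Then $dy_0\wedge\dots\wedge dy_{r-1}\wedge dz_T$ is a unit multiple of $dz_{G_{1j}}$, and the inequality follows.

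(d) By (a), we may shrink $I$ and assume that $f_j|_{V_I}$ is a non-zero constant times $z^I$. The polynomial $h=f_1f_j-f\,\partial f_1/\partial z_j$ is free of $z_1$ and $z_j$. It satisfies $v(h)=v(E_j)$, and $h|_{V_I}$ is a unit multiple of $z^I$ at $P$.

Let $Z\to\mathbb A^{G_{1j}\setminus I}$ be a proper birational morphism from a smooth variety on which $v$ restricts to a multiple of the order along a smooth divisor $B$. If the restriction is trivial, put $B=0$. By properness, the center of $v$ on $Z\times\mathbb A^I$ contains a point $(P',0)$. The divisor of $h$ has simple normal crossings at $0$ on the fiber $P'\times\mathbb A^I$. By repeated inversion of adjunction \cite[Theorem 5.50]{KM98}, the pair
\[
\big(Z\times\mathbb A^I,\ \operatorname{div}(h)+B\times\mathbb A^I\big)
\]
is log canonical at $(P',0)$. The log discrepancy of $v$ with respect to it equals $\alpha(G_{1j})-\alpha(G_{1j}\setminus I)-v(h)$.
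\end{proof}

\subsection{Averages}
Choose $x\in[0,1]$ uniformly, and form a random set $U\subset[n]$ by including each index independently with probability $x$. Then $|U\cap G|$ is uniform on $\{0,\dots,|G|\}$, and $U$ has the same law as its complement. For $G\subsetneq[n]$ put
\[
\ta(G)=2\,\EE\,\alpha(U\cap G),\qquad\gamma(G)=\alpha(G)-\ta(G).
\]
The function $\ta$ is supermodular. Since $\gamma(G)=\EE[\alpha(G)-\alpha(G\cap U)-\alpha(G\setminus U)]$, Proposition \ref{alpha}(a) shows that $\gamma$ is non-negative and non-decreasing. Counting subsets gives, for every $G\subset[n]$,
\begin{equation}\label{count}
\sum_{i\in G}\ta(G\setminus i)=2\sum_{I\subsetneq G}\binom{|G|}{|I|}^{-1}\alpha(I).
\end{equation}
We write
\[
\gamma_j=\gamma(G_j),\qquad\varepsilon_j=\ta(G_j)-A=v(E_j)-\gamma_j.
\]
In particular, $\varepsilon_1=-\gamma_1$.

\section{The Wronskian estimate}

\begin{proposition}\label{wronskian}
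Let $\alpha_k$ be the mean of $\alpha(I)$ over the sets $I\subset[n]$ of size $k$. Then
\[
nS(F)\leq A+\alpha_1+\dots+\alpha_{n-1}.
\]
\end{proposition}
\begin{proof}
We expand sections at the generic point of $X$ and estimate one non-zero minor of the matrix of Taylor coefficients.

\emph{Step 1: polynomials adapted to a general flag.}
Let $\zeta_1,\dots,\zeta_n$ be variables and put $u_1=\sum f_j\zeta_j$. The substitution $\zeta_j\mapsto dz_j$ identifies $\KK[\zeta]/(u_1)$ with $\operatorname{Sym}\Omega_{\KK/\CC}=\KK[u_2,\dots,u_n]$. Replace $u_2,\dots,u_n$ by general $\CC$-linear combinations, and lift them to linear forms in $\zeta$.

For $|I|=k$, let $p_I$ be the minor in the columns $I$ of the coefficient matrix of $u_1,\dots,u_k$, with $p_\varnothing=1$. For $k\geq1$, \eqref{eta} gives $u_2\wedge\dots\wedge u_k\wedge dz_{[n]\setminus I}=\pm p_I\eta$. By generality, the left side has value $\alpha([n]\setminus I)$. So $p_I\neq0$ and
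\begin{equation}\label{minor}
v(p_I)=\alpha([n]\setminus I)-A\qquad(I\neq\varnothing).
\end{equation}

By Cramer's rule, the subspace $\{u_1=\dots=u_{k-1}=0\}\subset\KK^n$ contains a vector $\xi_I$ supported on $I$, with coordinates $\pm p_{I\setminus j}$ and with $u_k(\xi_I)=p_I$. For $|J|=k$, we have $\zeta^J(\xi_I)\neq0$ exactly when $J=I$. The forms of degree $k$ on this subspace make up a space of dimension $\binom nk$, so the $\zeta^J$ are a basis of it. Evaluating at the $\xi_I$, we get
\begin{equation}\label{Q}
Q_k:=\sum_{|I|=k}c_I\zeta^I\equiv u_k^k\pmod{u_1,\dots,u_{k-1}},\qquad
c_I=\pm\frac{p_I^k}{\prod_{j\in I}p_{I\setminus j}}.
\end{equation}
Here $Q_1=u_1$. We also put $Q_0=c_\varnothing=1$.

\emph{Step 2: a basis and its determinant.}
Consider the graded ring $R=\bigoplus R_m$ in the variables $\zeta$, and regard all $Q_k$ as elements of $R_1\otimes\KK$. A monomial $\zeta^\nu\in R_m$ is uniquely a product $\zeta^{I_1}\cdots\zeta^{I_m}$ with $I_1\supset\dots\supset I_m$; namely, $I_i=\{j:\nu_j\geq i\}$. Put $c(\zeta^\nu)=\prod_i c_{I_i}$.

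Filter $R$ by the weight $\sum_i|I_i|^2=\sum_{j,l}\min(\nu_j,\nu_l)$. This weight is superadditive under multiplication, with equality exactly when the two chains merge into a chain. Thus $\operatorname{gr}R$ is the Stanley--Reisner ring of the complex of chains of subsets of $[n]$. This complex triangulates a cube, so the ring is Cohen--Macaulay by Reisner's criterion \cite[Section 5.3]{BH93}. The sums $\Theta_k=\sum_{|I|=k}\zeta^I$, $0\leq k\leq n$, are a system of parameters, since a maximal chain contains one set of each size. Hence $\operatorname{gr}R$ is free over $\CC[\Theta_0,\dots,\Theta_n]$, with a finite basis of monomials $e_i\in R_{m_i}$.

The diagonal map $\zeta^\nu\mapsto c(\zeta^\nu)\zeta^\nu$ is an automorphism of $\operatorname{gr}R\otimes\KK$ that sends $\Theta_k$ to $Q_k$. It follows that the products
\begin{equation}\label{basis}
e_iQ_0^{l_0}\cdots Q_n^{l_n},\qquad l_0+\dots+l_n=m-m_i,
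\end{equation}
form a basis of $R_m\otimes\KK$. Its determinant with respect to the monomials can be computed in $\operatorname{gr}R$. For large $m$, up to a factor in $\CC^*$, it equals
\[
\Delta_m=\prod_{\zeta^\nu\in R_m}c(\zeta^\nu)\ \prod_ic(e_i)^{-\binom{m-m_i+n}n}.
\]
For $|I|=k$, the exponent of $c_I$ in the first product is $\sum_{i=1}^m(m+1-i)^ki^{n-k}$. This is a polynomial in $m$ with leading term $m^{n+1}/\big((n+1)\binom nk\big)$. Let $\pi_k$ be the mean of $v(p_I)$ over $|I|=k$. Then \eqref{Q} and \eqref{minor} give
\begin{equation}\label{det}
\begin{aligned}
v(\Delta_m/\Delta_{m-1})&=m^n\sum_{k=1}^nk(\pi_k-\pi_{k-1})+O(m^{n-1})\\
&=-m^n(A+\alpha_1+\dots+\alpha_{n-1})+O(m^{n-1}).
\end{aligned}
\end{equation}

Let $r_1,\dots,r_N$, where $N=N_m$, be the products \eqref{basis} with $l_1=0$. Together with the polynomials $u_1\zeta^\nu$, $\zeta^\nu\in R_{m-1}$, they form a basis with determinant $\Delta_m/\Delta_{m-1}$, up to a constant. All these polynomials are homogeneous in $\zeta$, and $u_1$ is the lowest part of $f(z+\zeta)$. So the determinant is unchanged if we replace each $u_1\zeta^\nu$ by $f(z+\zeta)\zeta^\nu$.

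Let $s_1,\dots,s_N\in R_m$ represent a basis of $H^0(X,-mK_X)$. Translation by $z$ is unipotent on $R_m\otimes\KK$ and on $R_{m-1}\otimes\KK$. Therefore, modulo $f(z+\zeta)(R_{m-1}\otimes\KK)$, we have
\begin{equation}\label{wedge}
\bigwedge_ar_a\in\CC^*\cdot\frac{\Delta_m}{\Delta_{m-1}}\bigwedge_as_a(z+\zeta).
\end{equation}

\emph{Step 3: a minor of small value.}
Denote images in $\KK[u_2,\dots,u_n]$ by a bar. The $\bar r_a$ are independent: since $u_1$ involves every variable, its multiples in $R_m\otimes\KK$ lie in $u_1(R_{m-1}\otimes\KK)$. Order the monomials by increasing degree, then by increasing exponent of $u_2$, then of $u_3$, and so on. Let $\Pi$ be the set of the $N$ lowest monomials of non-zero elements in the span of the $\bar r_a$. Let $W\neq0$ be the determinant of the coefficients of the $\bar r_a$ at $\Pi$.

By \eqref{Q}, the lowest term of $\bar Q_k$ is $u_k^k$ for $k\geq2$. Hence the products
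\[
\prod_{k=2}^nu_k^{i_k}\bar Q_k^{\,l_k},\qquad0\leq i_k<k,\quad l_k\geq0,
\]
form a basis that is unitriangular with respect to the monomials. The minor $W$ is the same in both bases, as one sees by bringing the $\bar r_a$ to echelon form.

In the new basis, multiplication by $\bar Q_k$ only shifts coefficients. So each non-zero coefficient of an $\bar r_a$ is a coefficient of one of the finitely many $\bar e_i$. Thus $W$ is an $N\times N$ determinant with entries in a finite subset of $\KK$ independent of $m$. On a fixed smooth projective model containing $F$, its poles are bounded by $N$ times a fixed divisor. Taking degrees with respect to an ample class, we obtain $v(W)\leq CN$ with $C$ independent of $m$.

\emph{Step 4: Taylor expansion.}
Let $\partial_2,\dots,\partial_n$ be the derivations dual to $u_2,\dots,u_n$. They are $\CC$-linear combinations of the $t_i\,\partial/\partial t_i$, so they commute and do not decrease $v$. Consider the ring homomorphism
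\[
\tau=\exp\Big(\sum u_i\partial_i\Big)\colon\KK\to\KK[[u_2,\dots,u_n]].
\]
The $\KK$-algebra map $\zeta_j\mapsto\tau(z_j)-z_j$ sends $f(z+\zeta)$ to $0$ and $s_a(z+\zeta)$ to $\tau(s_a)$. It sends $r_a$ to $\bar r_a$ plus terms of higher degree.

Apply this map to \eqref{wedge} and take the minor at $\Pi$. On the left we get $W$, because the matrix is block triangular by degree. On the right, all coefficients of $\tau(s_a)$ have value at least $v(s_a)$. Hence
\[
\sum_av(s_a)\leq CN-v(\Delta_m/\Delta_{m-1}).
\]
It remains to use \eqref{det} and divide by $mN\sim nm^n$.
\end{proof}

Applying \eqref{count} to $G=[n]$, we can restate the estimate as follows.

\begin{corollary}\label{key}
One has
\[
2nS(F)\leq(n+2)A+\sum_{j=1}^n\varepsilon_j\leq(n+2)A+v(E_1+\dots+E_n).
\]
\end{corollary}

\section{Computations}

For $n\geq5$ we write $\mu=\mu_n$. The minimum defining it is attained at the integer $D$ with $\binom D2<n\leq\binom{D+1}2$. We put
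\[
q=D-2,\qquad\theta=\frac1D\Big(n-\binom D2\Big)\in(0,1],\qquad\sigma=\binom q2+\theta q.
\]
Then $\mu=q+\theta$ and $\sigma=n-1-2\mu$. For a vector $(w_i)$ we write $w(I)=\sum_{i\in I}w_i$.

\subsection{Weighted blow ups}

\begin{proposition}\label{upper}
One has $\delta(X)\leq\frac{2n}{n+3}$. For $n\geq5$, some smooth $X$ has $\delta(X)\leq\delta_n$.
\end{proposition}
\begin{proof}
Consider any point $P\in X$ with $f_1(P)\neq0$. Give the $z_j$ positive integer weights $w_j$, with $w_n=1$, and assume that every monomial of $f$ has weight at least $w_1$. Let $F$ be the exceptional divisor of the weighted blow up of $P$ in the local coordinates $z_2,\dots,z_n$. Then $A=w_2+\dots+w_n$ and $v(z_1)\geq w_1$. So the value of any polynomial is at least its lowest weight.

The total weight of the weight filtration is $\frac12(A+w_1)m(m+1)^n$ on $R_m$. On $fR_{m-1}$ it is $\frac12(A+w_1)(m-1)m^n+w_1m^n$. Passing to the quotient and to the limit gives
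\begin{equation}\label{monomial}
2nS(F)\geq(n+1)A+(n-1)w_1.
\end{equation}
At a point of $E_2\cap\dots\cap E_n$ we may take $w=(2,1,\dots,1)$. This proves the first claim.

For the second, take $w_j=\max(D+1-j,1)$, so that $A=D\mu$ and $w_1=D$. Let $f$ be a general combination of the monomials in $R_1$ of weight at least $D$. By \eqref{monomial}, it is enough to show that $X$ is smooth.

The linear system is invariant under the stabilizer of $P$ in $\mathrm{PGL}_2^n$. The orbits of this group are indexed by the sets $I\subset[n]$. The orbit of $I$ has dimension $|I|$ and contains the point $P_I$ with $z_i=\infty$ for $i\in I$ and $z_i=0$ otherwise. If $w(I)\geq D$, this orbit contains no base points, and Bertini's theorem applies.

Let $s=w(I)<D$. A singularity at $P_I$ forces the coefficient of $z^Iz_j$ to vanish for every $j\notin I$ with $w_j\geq D-s$. It suffices to find more than $|I|$ such indices. If $s=D-1$, all $j\notin I$ qualify, and $n\geq2D-1>2|I|$. If $s\leq D-2$, the indices $j\leq s+1$ have $w_j\geq D-s\geq2$. If $e$ of them lie in $I$, then $s\geq|I|+e$, so $s+1-e>|I|$ of them lie outside $I$.
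\end{proof}

The rest of this section is needed only for the lower bounds in Theorem \ref{general}(b),(c).

\subsection{Inequalities for averages}
We shall use the following consequence of the definition: the mean of a supermodular function over the $k$-element subsets of a fixed set is convex in $k$. Put $\omega_i^G=\ta(G)-\ta(G\setminus i)$, so that $\omega^G_i=0$ for $i\notin G$. These numbers are non-negative and non-decreasing in $G$. Hence
\begin{equation}\label{marginal}
\ta(G)-\ta(G\setminus I)\leq\omega^G(I).
\end{equation}

\begin{proposition}\label{average}
Let $\varnothing\neq T\subset G\subsetneq[n]$ and $M=|T|$. Put $\beta(I)=\alpha(G)-\alpha(G\setminus I)$, and let $\beta_k$ be the mean of $\beta$ over the $k$-element subsets of $T$.
\begin{enumerate}[label=(\alph*)]
\item One has $\alpha(T)\leq\omega^G(T)\leq\alpha(T)+2\gamma(G)$.
\item One has $\beta(T)\leq\alpha(T)+3\gamma(G)$.
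\item If $\mu\geq4$ and $M\geq\max(6\mu,\sigma)$, then
\[
\beta_1+\dots+\beta_{q-1}+\theta\beta_q\leq\frac\sigma M\alpha(T)+\Big(\mu-\frac23\Big)\gamma(G).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\gamma=\gamma(G)$ and $H=G\setminus T$.

(a) By \eqref{count}, $\omega^G(G)=\alpha(G)+\gamma$. The same identity for $T$ gives $\omega^G(T)\geq\omega^T(T)\geq\alpha(T)$. By \eqref{marginal}, $\omega^G(H)\geq\alpha(G)-\gamma-\alpha(T)$, which gives the upper bound.

(b) The function $\beta$ is submodular. So $\phi_k=\beta_k-\frac kM\beta(T)$ is concave in $k$, with $\phi_0=\phi_M=0$. Let $\EE_x$ be the expectation for a fixed $x$, and put
\[
U'=U\cap T,\qquad\phi(x)=\EE_x\phi_{|U'|},\qquad c=\beta(T)-\alpha(T)=\beta(T)+\beta(H)-\beta(G).
\]
Concavity of means over the subsets of $H$ gives
\[
\EE_x\beta(U\cap G)\geq(1-x)\EE_x\beta(U')+x\,\EE_x\beta(U'\cup H).
\]
The last expectation is at least $\EE_x\beta(U')+\beta(G)-\beta(T)$ by submodularity. It is also at least $(1-x)\beta(H)+x\beta(G)$ by concavity. Since $\EE_x\beta(U')=\phi(x)+x\beta(T)$, we obtain
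\[
\EE_x\beta(U\cap G)-x\beta(G)\geq\max\{\phi(x),\ (1-x)\phi(x)+x(1-x)c\}.
\]
The integral of the left side over $[0,1]$ is $\gamma/2$. Therefore
\begin{equation}\label{two}
\gamma\geq\frac2{M+1}\sum_{k=1}^M\phi_k,\qquad
3\gamma\geq c+\frac6{M+1}\sum_{k=1}^M\frac{M+1-k}{M+2}\,\phi_k.
\end{equation}
As $\phi_k\geq0$, this proves (b).

(c) Define $a\geq0$ by $\phi_q=a(1-q/M)$. By concavity, $\phi_k\leq a(1-k/M)$ for $k\leq q$, and the opposite inequality holds for $k\geq q$. Put $b=\sum_{k=1}^{q-1}\big(a(1-k/M)-\phi_k\big)\geq0$. If $\phi_k$ is replaced by $1-k/M$, the two weighted sums in \eqref{two} become $1-\frac2{M+1}$ and $2-\frac6{M+2}$. Hence
\[
\gamma\geq a-\frac2M(a+b),\qquad3\gamma\geq c+2a-\frac6M(a+b).
\]
Put $s=\sigma/M\leq1$, and add these inequalities with the non-negative coefficients $\mu-\frac23-3s$ and $s$. Since $M\geq6\mu$, we get
\[
\Big(\mu-\frac23\Big)\gamma\geq sc+(\mu-1-s)a-b.
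\]
The right side equals $\beta_1+\dots+\beta_{q-1}+\theta\beta_q-s\alpha(T)$.
\end{proof}

\subsection{$X$ is smooth and $n\geq5$}

\begin{proposition}\label{small}
If $n\geq5$, then $\sum_j\varepsilon_j\leq\frac23(n-1)A$.
\end{proposition}
\begin{proof}
Let $j\neq1$, and recall that $A\geq\alpha(G_{1j})$. Proposition \ref{alpha}(c) with $r=1$ gives $A\geq v(E_j)$. For $r=2$ the set $T$ is non-empty, and we take $I_1\subset T$. Proposition \ref{average}(b) for $I_1\subset G_j$ then gives $A\geq2v(E_j)-3\gamma_j$. Adding the two inequalities, we get $3\varepsilon_j\leq2A$. Finally, $\varepsilon_1\leq0$.
\end{proof}

\subsection{$X$ is smooth and $n\geq83$}

\begin{proposition}\label{large}
If $n\geq83$, then $\sum_j\varepsilon_j\leq\frac{n-1-\mu}\mu A$.
\end{proposition}
\begin{proof}
We have $4\leq\mu\leq\frac n{13}+5$, so $n\geq7\mu+3$. Thus $M=n-3-q$ satisfies the assumptions of Proposition \ref{average}(c). Choose $T_1\subset G_1$ of size $M$ with minimal $\alpha(T_1)$, and put $\ell=\alpha(T_1)/M$. By convexity of means, $\alpha(J)\geq|J|\ell$ for every $J\subset G_1$ with $|J|\geq M$. Let $B\subset G_1$ consist of $q+1$ indices with the smallest $\gamma_j$, and let $\gamma_*$ be the maximum of $\gamma_j$ over $j\in B\cup1$.

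\emph{Step 1: a bound for all indices.}
For $j\neq1$, choose $T_j\subset G_{1j}$ of size $M$ with minimal $\alpha(T_j)$, and put $\ell_j=\alpha(T_j)/M\geq\ell$. Apply Proposition \ref{alpha}(c) with $r=q$ and with $r=q+1$. In both cases $\alpha(T)\geq|T|\ell_j$. Average over $I_k\subset T_j$ and combine the two inequalities with weights $1-\theta$ and $\theta$. With the $\beta_k$ taken for $T_j\subset G_j$, Proposition \ref{average}(c) yields
\begin{align*}
\alpha(G_{1j})&\geq(n-2-\mu)\ell_j+\mu v(E_j)-(\beta_1+\dots+\beta_{q-1}+\theta\beta_q)\\
&\geq\mu\varepsilon_j+(\mu-1)\ell+\tfrac23\gamma_j.
\end{align*}
On the other hand, $\alpha(G_{1j})=A-\omega_j^{G_1}-\gamma_1+\gamma(G_{1j})$, and $\gamma(G_{1j})\leq\min(\gamma_1,\gamma_j)$. Hence
\[
\mu\varepsilon_j\leq A-\omega_j^{G_1}-(\mu-1)\ell-\tfrac23\max(\gamma_1,\gamma_j).
\]
Let $J\subset G_1$ with $|J|\geq M$. Proposition \ref{average}(a) gives $\omega^{G_1}(J)\geq|J|\ell$, so
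\begin{equation}\label{all}
\sum_{j\in J}\varepsilon_j\leq|J|\Big(\frac A\mu-\ell\Big)-\frac{2|J\setminus B|}{3\mu}\gamma_*.
\end{equation}

\emph{Step 2: a second bound for $q+1$ indices.}
Put $\ell'=\ell+2(\gamma_1+\gamma_*)/M$. We construct distinct $j_1,\dots,j_{q+1}\in G_1$ with
\begin{equation}\label{few}
\varepsilon_{j_k}\leq k\ell'.
\end{equation}
Suppose that $j_1,\dots,j_{k-1}$ are chosen, and take $b\in B$ different from them. For $i\in G_1$ put
\[
w_i=\omega_i^{G_1}+\omega_i^{G_b}-\omega_i^{G_{1b}}\geq\max\big(\omega_i^{G_1},\omega_i^{G_b}\big).
\]
By Proposition \ref{average}(a),
\[
w(T_1)\leq\omega^{G_1}(T_1)+\omega^{G_b}(G_{1b})-\omega^{G_{1b}}(G_{1b})\leq M\ell+2\gamma_1+2\gamma_b.
\]
So there is $I\subset T_1$ with $|I|=k$ and $w(I)\leq k\ell'$.

Assume that $V_I\not\subset X$. Then $V_{I\cup b}\not\subset X$, so $\ta(G_b\setminus I)\leq A$ by Proposition \ref{alpha}(b). By \eqref{marginal}, $\varepsilon_b\leq\omega^{G_b}(I)\leq w(I)$, and we take $j_k=b$.

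Assume that $V_I\subset X$. By Proposition \ref{rank}, at least $k$ indices $j\in G_1\setminus I$ have $f_j|_{V_I}\neq0$. Let $j_k=j$ be one not chosen before. Proposition \ref{alpha}(d), the inequality $\gamma_j\geq\gamma(G_{1j})$ and \eqref{marginal} give
\[
\varepsilon_j\leq\ta(G_{1j})-\ta(G_{1j}\setminus I)\leq\omega^{G_1}(I)\leq w(I).
\]
This proves \eqref{few}.

\emph{Step 3: summation.}
For $r=q$ and $r=q+1$, use \eqref{few} for $k\leq r$ and \eqref{all} for $J=G_1\setminus\{j_1,\dots,j_r\}$. Since $|J\setminus B|\geq n-3-2q\geq5\mu$, we get
\[
\sum_{j=1}^n\varepsilon_j\leq-\gamma_1+\binom{r+1}2\ell'+(n-1-r)\Big(\frac A\mu-\ell\Big)-\frac{10}3\gamma_*.
\]
Combine these with weights $1-\theta$ and $\theta$. Both $\binom{r+1}2$ and $n-1-r$ then become $n-1-\mu$, so $\ell$ cancels. Moreover, $n-1-\mu\leq M+2\leq\frac{13}{12}M$. Therefore
\[
\sum_{j=1}^n\varepsilon_j-\frac{n-1-\mu}\mu A\leq-\gamma_1+\frac{13}6(\gamma_1+\gamma_*)-\frac{10}3\gamma_*=\frac76(\gamma_1-\gamma_*)\leq0.\qedhere
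\]
\end{proof}

\section{Proof of main theorems}

\begin{proof}[Proof of Theorem \ref{general}]
For every prime divisor $F$ over $X$ we have $v(E_1+\dots+E_n)\leq A/\lambda$. So the lower bound in (a) follows from Corollary \ref{key}, and the upper bound is Proposition \ref{upper}. For a general $X$, Proposition \ref{snc} gives $\lambda=1$.

The lower bounds in (b) and (c) follow by substituting Propositions \ref{small} and \ref{large} into Corollary \ref{key}. Proposition \ref{upper} provides a smooth $X$ with $\delta(X)\leq\delta_n$. Finally, $\mu_n\leq n/3<(n-1)/2$, so $\delta_n<\frac{2n}{n+3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $n=4$, and Proposition \ref{snc} gives $\lambda=1$ for every smooth $X$. Both bounds in Theorem \ref{general}(a) are then equal to $8/7$.
\end{proof}

\end{document}
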